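\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage{hyperref}
\setlist{itemsep=2pt,topsep=4pt}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{defn}[thm]{Definition}
\DeclareMathOperator{\pn}{pn}

\title{A short proof of Gallai's path decomposition\\ conjecture for planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Blanch\'e, Bonamy and Bonichon proved that the edges of a connected planar graph on $n$ vertices can be partitioned into $\lfloor \frac n2\rfloor$ paths, unless the graph is $K_3$ or $K_5^-$ ($K_5$ minus one edge). We give a short, self-contained proof of their theorem. An exchange argument at a vertex of degree three lets every step of the induction remove just one path and two vertices.
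\end{abstract}

\section{Introduction}

A \emph{path decomposition} of a graph is a set of paths that together use each edge exactly once. Gallai conjectured that $\lceil \frac n2\rceil$ paths suffice for any connected graph on $n$ vertices (see~\cite{Lovasz}). This is known, for instance, when the vertices of even degree induce a forest~\cite{Pyber}, for graphs of maximum degree at most $5$~\cite{BP}, for graphs of treewidth at most $3$~\cite{BSCL}, and for triangle-free planar graphs~\cite{BJS}.

Bonamy and Perrett~\cite{BP} asked whether $\lfloor \frac n2\rfloor$ paths suffice for all connected graphs but the \emph{odd semi-cliques}, which have too many edges for this to be possible. The planar odd semi-cliques are $K_3$ and $K_5^-$. Blanch\'e, Bonamy and Bonichon settled both problems for planar graphs.

\begin{thm}[\cite{BBB}]\label{thm:main}
If $G$ is a connected planar graph on $n$ vertices other than $K_3$ and $K_5^-$, then $G$ has a decomposition into $\lfloor \frac n2\rfloor$ paths.
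\end{thm}

Their proof has two reductions. The first removes two vertices of degree at most $4$ and one path. The second removes four vertices of degree $5$ and two paths, which form a subdivision of $K_4$ or of a related graph. This second reduction relies on Yu's theorem on rooted subdivisions~\cite{Yu}, on finding an almost $4$-connected part of the graph, and on a long analysis of how the subdivision meets the four neighborhoods. Zhang, Liu and Hong~\cite{ZLH} recently extended the theorem to $K_5$-minor-free graphs; their proof uses the same configurations for vertices of degree $5$.

We give a proof without the second reduction. The new ingredient is the last case of Lemma~\ref{lem:remove}. Suppose that a vertex of degree $3$ has two adjacent neighbors whose degrees have opposite parities, and that its third neighbor is adjacent to neither. Then this vertex can be removed at no cost. A single path through a suitable vertex of degree $5$ creates this situation, because the last edge of the path can be used to adjust the parity. So one path, with its two ends, disposes of two vertices of degree $5$.

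The use of a minimum counterexample, of paths between vertices of small degree, and of short cycles to handle the exceptional graphs follows~\cite{BBB} and the earlier papers~\cite{BSCL,BJS}. In Section~\ref{sec:mce} we describe the reduction and apply it to vertices of degree at most $4$, condensing the corresponding analysis of~\cite{BBB} (see also~\cite[Section~2]{ZLH}). Section~\ref{sec:cii} applies it to vertices of degree $5$. Section~\ref{sec:nomce} shows, by Euler's formula, that one of the two applications is always available.

\section{Preliminaries}

Graphs are finite and simple. We write $d(v)$ for the degree of $v$, $N(v)$ for its neighborhood, and $N[v]=N(v)\cup\{v\}$. A vertex is \emph{odd} or \emph{even} according to its degree. Deleting edges never deletes vertices. A path is written as a sequence of vertices and subpaths, such as $(x,u,S,v)$ when $S$ is a $(u,v)$-path. A vertex in square brackets is included only if it exists.

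Let $\pn(G)$ be the least number of paths in a decomposition of $G$. In any path decomposition, every odd vertex is an end of some path. We call $G$ \emph{good} if $\pn(G)\le\lfloor |V(G)|/2\rfloor$. Since paths can be split, it is enough to show that the graphs in Theorem~\ref{thm:main} are good. A \emph{minimum counterexample} (MCE) is a connected planar graph, other than $K_3$ and $K_5^-$, that is not good and has as few vertices as possible.

The following lemma is due to Botler, Sambinelli, Coelho and Lee. We include their argument in brief.

\begin{lem}[\cite{BSCL}]\label{lem:cycle}
Let $C$ be a cycle of length at most $5$, and let $P$ be a path that shares a vertex but no edge with $C$. If $P$ contains at most three chords of $C$, then $C\cup P$ decomposes into two paths.
\end{lem}

\begin{proof}
Let $P$ run from $s$ to $t$, and write $x\sim y$ for its section between $x$ and $y$. Number the vertices of $C$ cyclically $0,1,\dots$, so that $0$ is the first one on $P$. Let $y$ be a neighbor of $0$ on $C$, and let $C_y$ be the $(0,y)$-path obtained from $C$ by deleting the edge $0y$. If $y\notin V(P)$, take $(s\sim 0,C_y,y)$ and $(y,0\sim t)$. If $y\in V(P)$ and its predecessor $m$ is not on $C$, take $(s\sim 0,C_y,y,m)$ and $(m\sim 0,y\sim t)$.

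We may thus assume that $P$ enters both neighbors of $0$ along chords, which forces $C$ to have length $5$. Up to reflecting $C$, either $P$ traverses $(3,1,4)$, or it traverses $(3,1)$ and later $(2,4)$. The table lists the possible orders of the vertices of $C$ on $P$, with $m$ a vertex outside $C$.
\[
\begin{array}{l|ll}
P&\multicolumn{2}{l}{\text{the two paths}}\\\hline
(s\sim0\sim3,1,4\sim t)&(s\sim0,1,4,3,2)&(2,1,3\sim0,4\sim t)\\
(s\sim0\sim2\sim m\sim3,1,4\sim t)&(s\sim0,1,4,3,2\sim m)&(m\sim3,1,2\sim0,4\sim t)\\
(s\sim0\sim m\sim3,1,4\sim2\sim t)&(s\sim0,1,4\sim2,3\sim m)&(m\sim0,4,3,1,2\sim t)\\
(s\sim0\sim3,1\sim m\sim2,4\sim t)&(s\sim0,4,2,3,1\sim m)&(m\sim2,1,0\sim3,4\sim t)
\end{array}
\]
In the second and fourth rows, $m$ exists because $P$ has no edge of $C$. In the third row, $0\sim3$ and $4\sim2$ are not both chords, and the two possibilities are exchanged by reversing $P$ and reflecting $C$.
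\end{proof}

\section{Properties of a minimum counterexample}\label{sec:mce}

Two non-adjacent vertices of degree $3$ form a \emph{separated pair} if they have exactly two common neighbors and lie in different components once these are deleted.

A \emph{fan vertex} is a vertex of degree $5$ whose neighbors can be listed as $x_1,\dots,x_5$ so that the edges among them are exactly $x_1x_2$, $x_2x_3$, $x_3x_4$, $x_4x_5$ and possibly $x_5x_1$. Such a list is a \emph{rim}. Two of its vertices are \emph{consecutive} if their indices differ by $1$ modulo $5$.

This section and the next prove the following lemma.

\begin{lem}\label{lem:mce}
An MCE contains neither of these configurations:
\begin{itemize}
\item $(C_I)$: two vertices of degree at most $4$ that do not form a separated pair;
\item $(C_{II})$: two non-adjacent fan vertices $u,v$ that have either at most one common neighbor, or exactly two, which are consecutive in a rim of $u$.
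\end{itemize}
\end{lem}

\subsection{Removable vertices}

\begin{defn}
A vertex $u$ of a graph $H$ is \emph{removable} in each of the following cases, where parities are taken in $H$:
\begin{enumerate}[label=\textup{(R\arabic*)},start=0,leftmargin=3em]
\item $u$ is isolated;
\item $N(u)=\{c\}$ and $c$ is even;
\item $N(u)=\{d,e\}$ and $de\notin E(H)$;
\item $N(u)=\{c,d,e\}$, $c$ is even, $d$ is odd, $cd\in E(H)$ and $de\notin E(H)$.
\end{enumerate}
\emph{Removing} $u$ means deleting it and, in cases \textup{(R2)} and \textup{(R3)}, adding the edge $de$. The resulting graph is denoted by $H*u$.
\end{defn}

The graph $H*u$ is a minor of $H$, so it is planar if $H$ is. If $H$ is connected and has an edge, then the same is true of $H*u$.

\begin{lem}\label{lem:remove}
If $u$ is removable in $H$, then $\pn(H)\le\pn(H*u)$.
\end{lem}

\begin{proof}
Take a path decomposition of $H*u$. Case (R0) is trivial. In case (R1), $c$ is odd in $H*u$, and we extend to $u$ a path that ends at $c$. In case (R2), we replace the edge $de$ by $(d,u,e)$.

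In case (R3), both $c$ and $d$ are odd in $H*u$. Let $Q$ be the path containing $de$. If a path other than $Q$ ends at $c$, extend it to $u$, and replace $de$ by $(d,u,e)$ in $Q$. Otherwise $c$ is an end of $Q$, and there are two possibilities.
\begin{itemize}
\item $Q=(c,\dots,d,e,\dots)$. As $d$ is odd and internal to $Q$, another path ends at $d$. Extend that path to $u$, and replace $Q$ by $(d,\dots,c,u,e,\dots)$.
\item $Q=(c,\dots,e,d,\dots)$. As $c$ and $d$ are not consecutive on $Q$, the edge $cd$ lies on another path. Replace $cd$ by $(c,u,d)$ in that path, and replace $Q$ by $(u,e,\dots,c,d,\dots)$.
\end{itemize}
Each modified path gains only the vertex $u$, and visits it once. We obtain a decomposition of $H$ with the same number of paths.
\end{proof}

The first of these two exchanges is a step of Lov\'asz's construction~\cite{Lovasz}. The second is a rotation in the manner of P\'osa~\cite{Posa}, using an edge freed by sending another path through $u$.

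\subsection{Sufficiency of a reducing path}

A path $P$ of $G$ is \emph{reducing} if two vertices can be removed from $G-E(P)$, one after the other.

\begin{lem}\label{lem:reducing}
An MCE has no reducing path.
\end{lem}

\begin{proof}
Let $G$ be an MCE on $n$ vertices with a reducing path $P$. Let $K$ be a component of $G-E(P)$ that has an edge, and let $K'$ be the connected planar graph that remains of it after the two removals. We first show that $K$ decomposes into at most $\lfloor |V(K')|/2\rfloor$ parts, all of which are paths except possibly for one cycle of length at most $5$. If $K'$ is good, this follows from Lemma~\ref{lem:remove}. By minimality, two cases remain.

Suppose that $K'=K_3$. Since (R1) and (R3) leave an odd vertex, only (R2) was used in $K$. So $K$ is a cycle of length at most $5$.

Suppose that $K'=K_5^-$. A \emph{tailed} $K_5^-$ is a $K_5^-$ with a pendant path, possibly of length $0$, at each of its two vertices of degree $3$. Take any Hamiltonian path of $K_5^-$ between these two vertices and extend it along the tails. The other edges form a $5$-cycle, so we have two parts as required. Now undo the removals one at a time. The two odd vertices of a tailed $K_5^-$ are non-adjacent, so it cannot result from (R3). Undoing (R1) or (R2) either lengthens a tail or subdivides an edge of $K_5^-$. In the latter case, choose the Hamiltonian path through that edge. After the subdivision it contains only three chords of the $5$-cycle, so the graph decomposes into two paths by Lemma~\ref{lem:cycle}. By Lemma~\ref{lem:remove}, so does $K$.

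The graphs $K'$ have at most $n-2$ vertices in total. Adding $P$, we see that $G$ decomposes into at most $\lfloor n/2\rfloor$ parts, which are paths and pairwise vertex-disjoint cycles of length at most $5$. Choose such a decomposition with the fewest cycles. As $G$ is not good, it has a cycle $C$. We have $G\ne C$, because cycles of length $4$ and $5$ are good, and therefore some path of the decomposition meets $C$. By Lemma~\ref{lem:cycle}, every such path contains four chords of $C$. Hence there is exactly one such path, $C$ has length $5$, and $V(C)$ induces a $K_5^-$.

The four chords form a path $Q$ whose three internal vertices have degree $4$ in $G$. In the connected graph $G-E(Q)$, these vertices have degree $2$ and $C$ has no chord. Remove two of them by (R2). The resulting graph is connected and planar, with $n-2$ vertices. It is not $K_5^-$, since it has a vertex of degree $2$, and it is not $K_3$, since $G\ne K_5^-$. So it is good, and $\pn(G)\le\lfloor (n-2)/2\rfloor+1$, a contradiction.
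\end{proof}

\subsection{Reduction of configuration \texorpdfstring{$(C_I)$}{(CI)}}

\begin{lem}\label{lem:ci}
A connected planar graph $G\neq K_3$ that contains $(C_I)$ has a reducing path.
\end{lem}

\begin{proof}
Let $u,v$ form $(C_I)$, with $d(u)\ge d(v)$, and let $S$ be a shortest $(u,v)$-path. Put $X=N(u)\setminus V(S)$ and $Y=N(v)\setminus V(S)$, so that $|X|=d(u)-1$ and $|Y|=d(v)-1$.

A path that reaches $v$ along $S$ and avoids $Y$ can be extended within $Y$ so that $v$ is removable once its edges are deleted. These extensions are essentially the elementary partial rules of~\cite{BBB}, and we refer to them as \emph{finishing at $v$}:
\begin{itemize}
\item If $|Y|\le1$, append the vertex of $Y$, if any. Then (R0) applies.
\item If $Y$ consists of two non-adjacent vertices, append nothing. Then (R2) applies.
\item If $Y=\{y_1,y_2\}$ with $y_1y_2\in E(G)$, append $y_1$, and then $y_2$ if $y_2$ is odd in $G$. Then (R1) applies.
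\item If $Y=\{y_1,y_2,y_3\}$ with $y_2y_3\notin E(G)$, append $y_1$. If $Y$ is a triangle, append $y_1,y_2,y_3$. In both cases (R2) applies.
\end{itemize}

\medskip\noindent\textbf{Case 0: $X\cap Y=\emptyset$.}
Finish $S$ at $v$, and likewise at $u$. Finishing at $v$ and removing $v$ affects neither the edges within $X$ nor the degrees in $X$, so the path is reducing.

\medskip
In the other cases, $S=(u,v)$ or $S=(u,a,v)$. We denote by $x,x'$ the vertices of $X\setminus Y$ and by $y,y'$ those of $Y\setminus X$, as far as they exist, using the unprimed name first.

We say that $P$ \emph{leaves} one or two listed paths if these consist of the edges at $u$ and $v$ that are not in $P$. Each time we say so, the ends of a listed path are either non-adjacent in $G$ or joined by an edge of $P$, and two listed paths have different pairs of ends. So $u$ and $v$ can be removed in turn by (R0) or (R2), and $P$ is reducing.

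\medskip\noindent\textbf{Case 1: $X\cap Y=\{w\}$.}
If $xw\notin E(G)$, finish $([x'],u,S,v)$ at $v$. Removing $v$ does not create the edge $xw$, since $x\notin Y$, so $u$ is then removable by (R2). The same argument applies to $x',y,y'$, and also with the roles of $a$ and $w$ exchanged. We may therefore assume that each of $x,x',y,y'$ is adjacent to every common neighbor of $u$ and $v$.

Suppose that $d(u)=d(v)=2$. If $w$ is odd, take $(u,S,v,w)$. If $w$ is even and has a neighbor $t\notin V(S)$, take $(u,S,v,w,t)$. In both cases (R0) applies to $v$ and (R1) to $u$. Otherwise $N(w)=\{u,v\}$. As $G\ne K_3$, we then have $S=(u,a,v)$, and Case~0 applies to the pair $u,w$.

If $d(u)\ge3$ and $d(v)=2$, then $([x'],u,S,v,w,x)$ leaves $(x,u,w)$. If $d(v)\ge3$, use the following table.
\[
\begin{array}{ll|l|l}
S&\text{condition}&P&P\text{ leaves}\\\hline
(u,v)&xy\notin E(G)&([x'],u,w,v,[y'])&(x,u,v,y)\\
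(u,v)&xy\in E(G)&([x'],u,w,x,y,v,[y'])&(x,u,v,w)\\
(u,a,v)&d(u)=4&(y,a,u,w,v,[y'])&(x,u,x'),\ (a,v,y)\\
(u,a,v)&d(u)=3&(u,a,y,T,x,w,v)&(x,u,w),\ (a,v,y)
\end{array}
\]
In the third row $xx'\notin E(G)$, since otherwise $u,x,x',a,w$ and the path $(a,v,w)$ would give a subdivision of $K_5$. In the last row, $(v,y,T,x,u)$ is a path of $G-\{a,w\}$. It exists because $u,v$ is not a separated pair.

\medskip\noindent\textbf{Case 2: $X\cap Y=\{p,q\}$.}
Suppose first that the common neighbors of $u$ and $v$ are pairwise adjacent, and take $([x],u,p,[a],q,v,[y])$. If $S=(u,v)$, this path leaves $(q,u,v,p)$. Otherwise it leaves $(a,u,q)$ and $(a,v,p)$.

Changing the middle vertex of $S$ if necessary, we may now assume that $pq\notin E(G)$. Suppose that $d(u)=4$. If $x$ is adjacent to both $p$ and $q$, take $(p,x,q,u,S,v,[y])$. If not, say $xp\notin E(G)$, and take $(q,u,S,v,[y])$. Either path leaves $(p,u,x)$ and $(p,v,q)$.

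Suppose that $d(u)=d(v)=3$. If one of $p,q$ is even, say $p$, take $(u,S,v,q)$, and remove $v$ by (R1) and $u$ by (R2). If both are odd, take $(p,u,S,v,q)$, and remove $u$ and $v$ by (R1).

\medskip\noindent\textbf{Case 3: $X=Y=\{p,q,r\}$.}
If $X$ were a triangle, then $X$ and $S$ would give a subdivision of $K_5$. So assume that $pq\notin E(G)$. Take $(p,u,S,v,r)$, followed by $q$ if $rq\in E(G)$. This path leaves $(q,u,r)$ and $(p,v,q)$.
\end{proof}

\section{Configuration \texorpdfstring{$(C_{II})$}{(CII)}}\label{sec:cii}

\begin{lem}\label{lem:cii}
A connected graph $G$ that contains $(C_{II})$ has a reducing path.
\end{lem}

Both fan vertices will be removed by (R3). We first describe how the path behaves near each of them.

\begin{defn}
Let $u$ be a fan vertex and $s\in N(u)$. A \emph{hook} at $u$ from $s$ is a path $L=(s,\dots,u,b)$ with all its vertices in $N[u]$, together with a naming $uc,ud,ue$ of the three edges at $u$ outside $L$, such that
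\[
c\notin V(L),\qquad bc,\,cd\in E(G),\qquad ce,\,de\notin E(G).
\]
\end{defn}

Given a rim $x_1,\dots,x_5$ of $u$, the following are hooks (see Figure~\ref{fig:hooks}):
\begin{enumerate}[label=(H\arabic*),leftmargin=3em]
\item $(x_1,x_2,u,x_5)$, $(x_2,u,x_5)$ and $(x_3,x_2,u,x_5)$, with $(b,c,d,e)=(x_5,x_4,x_3,x_1)$;
\item $(x_1,u,x_3)$, with $(b,c,d,e)=(x_3,x_4,x_5,x_2)$.
\end{enumerate}
Since a rim can be reversed, (H1) provides a hook from every neighbor of $u$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[vx/.style={circle,draw,fill=white,inner sep=2pt}]
\begin{scope}
\node[vx,fill=black,label=below:{$u$}] (u) at (0,0) {};
\node[vx,label=below:{$x_1=e$}] (x1) at (180:1.8) {};
\node[vx,label=left:{$x_2$}] (x2) at (135:1.8) {};
\node[vx,label=above:{$x_3=d$}] (x3) at (90:1.8) {};
\node[vx,label=right:{$x_4=c$}] (x4) at (45:1.8) {};
\node[vx,label=below:{$x_5=b$}] (x5) at (0:1.8) {};
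\draw (x2)--(x3)--(x4) (u)--(x1) (u)--(x3) (u)--(x4);
\draw[red,ultra thick] (x1)--(x2)--(u)--(x5);
\draw[red,ultra thick,dotted] (x5)--(x4);
\end{scope}
\begin{scope}[xshift=7cm]
\node[vx,fill=black,label=below:{$u$}] (v) at (0,0) {};
\node[vx,label=below:{$x_1$}] (y1) at (180:1.8) {};
\node[vx,label=left:{$x_2=e$}] (y2) at (135:1.8) {};
\node[vx,label=above:{$x_3=b$}] (y3) at (90:1.8) {};
\node[vx,label=right:{$x_4=c$}] (y4) at (45:1.8) {};
\node[vx,label=below:{$x_5=d$}] (y5) at (0:1.8) {};
\draw (y1)--(y2)--(y3) (y4)--(y5) (v)--(y2) (v)--(y4) (v)--(y5);
\draw[red,ultra thick] (y1)--(v)--(y3);
\draw[red,ultra thick,dotted] (y3)--(y4);
\end{scope}
\end{tikzpicture}
\caption{The hooks (H1) and (H2) from $x_1$, in bold. The dotted edge $bc$ is added to the path when the parity of $c$ has to change. The edge $x_5x_1$ may also be present.}
\label{fig:hooks}
\end{figure}

\begin{proof}[Proof of Lemma~\ref{lem:cii}]
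Let $u,v$ form $(C_{II})$. We choose a shortest $(u,v)$-path $(u,s,S,s',v)$, where $S$ is the single vertex $s=s'$ if $u$ and $v$ have a common neighbor, and a hook $L$ at $u$ from $s$, such that
\begin{enumerate}[label=(\roman*)]
\item no vertex of $V(L)\cup\{c\}$ other than $s$ lies in $N[v]$;
\item at most one of $d,e$ lies in $N(v)$.
\end{enumerate}
If $u$ and $v$ have at most one common neighbor, any choice works. Otherwise, up to reversing the rim of $u$, the set of common neighbors is $\{x_1,x_2\}$, $\{x_2,x_3\}$ or $\{x_1,x_5\}$. Take (H1) with $s=x_2$ in the first two cases, and (H2) with $s=x_1$ in the third.

Let $L'$ be any hook at $v$ from $s'$, with named vertices $b',c',d',e'$. The path $S$ meets $N[u]$ only in $s$, and $N[v]$ only in $s'$. Together with (i), this shows that $P=L\cup S\cup L'$ is a $(b,b')$-path that avoids $c$ and $c'$. Also $b,c\notin N[v]$, and in particular $c\ne c'$.

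If $c'$ and $d'$ have the same parity in $G-E(P)$, extend $P$ by the edge $b'c'$. Now, in $G-E(P)$, the neighbors of $v$ are $c',d',e'$, the vertices $c',d'$ are adjacent and have opposite parities, and $e'$ is adjacent to neither. Whichever of $c',d'$ is the even one, $v$ is removable by (R3).

Let $H=(G-E(P))*v$. The edge added in this removal has both ends in $N(v)$, so by (i) and (ii) it is neither $ce$ nor $de$. Thus, in $H$, the neighbors of $u$ are $c,d,e$, the vertices $c,d$ are adjacent, and $e$ is adjacent to neither. If $c$ and $d$ have the same parity in $H$, extend $P$ by the edge $bc$. As $b,c\notin N[v]$, this has no effect on the removal of $v$, and simply deletes $bc$ from $H$. Now $u$ is removable by (R3) as well, so $P$ is reducing.
\end{proof}

Lemma~\ref{lem:mce} follows from Lemmas~\ref{lem:reducing}, \ref{lem:ci} and~\ref{lem:cii}.

\section{No minimum counterexample exists}\label{sec:nomce}

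\begin{lem}\label{lem:nomce}
Every connected planar graph with at least two vertices contains $(C_I)$ or $(C_{II})$.
\end{lem}

The one-vertex graph is good, so Lemmas~\ref{lem:mce} and~\ref{lem:nomce} prove Theorem~\ref{thm:main}. We find the fan vertices inside an innermost cycle of length at most $4$, by a count of angles that goes back to Lebesgue~\cite{Lebesgue}.

\begin{claim}\label{cl:fans}
Let $F$ be a connected planar graph with a $4$-cycle $C$. Suppose that $V(F)\setminus V(C)$ is non-empty and that all its vertices have degree at least $5$. Then two vertices of $V(F)\setminus V(C)$ form $(C_{II})$ in $F$.
\end{claim}

\begin{proof}
Draw $F$ in the plane so that $C$ \emph{encloses} a vertex, that is, has a vertex in its interior. Call a cycle \emph{short} if its length is at most $4$. Among the short cycles that lie in the closed disc bounded by $C$ and enclose a vertex, choose one, $D$, whose closed disc $\Delta$ is minimal under inclusion. Let $k$ be its length, and let $F_0$ be the subgraph drawn in $\Delta$, which is connected. The vertices enclosed by $D$ are \emph{inner}. They have degree at least $5$, and all their edges lie in $F_0$. We use two properties.
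\begin{enumerate}[label=(P\arabic*),leftmargin=3em]
\item No short cycle of $F_0$ other than $D$ encloses a vertex. In particular, $D$ has no chord in $F_0$.
\item If an inner vertex $y$ has distinct neighbors $t,t'$ on $D$, then one of the two discs into which $(t,y,t')$ cuts $\Delta$ has a vertex in its interior. In particular, by (P1), $t$ and $t'$ are not the ends of a two-edge path of $D$.
\end{enumerate}
The first holds by the choice of $D$. If the second failed, $y$ would be the only inner vertex and would have degree at most $4$.

\medskip\noindent\textbf{Counting angles.}
From now on, faces are the bounded faces of $F_0$, and degrees are taken in $F_0$. Let $|f|$ be the length of the boundary walk of a face $f$, which is its number of corners. Give the angle $150$ to each corner at a vertex of degree $2$. Give every other corner the angle $60$ if its face is a triangle, and $90$ otherwise.

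We check that the angles of each face $f$ sum to at most $180(|f|-2)$. This is clear unless $f$ has $j\ge1$ corners at vertices of degree $2$. Such vertices lie on $D$, so the boundary walk of $f$ uses an edge of $D$. It also uses an edge outside $D$, as $F_0$ is connected and has an inner vertex. Hence $f$ has two corners where an edge of $D$ meets an edge outside $D$, and, since $D$ has no chord, a corner at an inner vertex $y$. If $|f|=j+3$, then $f$ is bounded by a path $(t,y,t')$ and by a path of $D$ with $j+1\ge2$ edges. So $f$ is one of the two discs of (P2), and the other is bounded by a short cycle, contrary to (P1) and (P2). Thus $|f|\ge j+4$, and the angles of $f$ sum to $90|f|+60j\le180(|f|-2)$.

The angles at a vertex of $D$ sum to at least $150$. This is clear unless the vertex has degree $3$, and then by (P2) its two corners do not both lie in triangles. The angles at an inner vertex sum to at least $360$, unless it has degree $5$ and at least four of its corners lie in triangles, in which case they sum to at least $300$. Let $U$ be the set of inner vertices of this last kind, and let $m$ be the number of all inner vertices. Euler's formula gives $\sum_f(|f|-2)=2m+k-2$. Therefore
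\[
360m-60|U|+150k\ \le\ 180(2m+k-2),
\]
that is, $|U|\ge 6-k/2\ge4$.

\medskip\noindent\textbf{Finding the pair.}
Let $u\in U$, and list its neighbors $x_1,\dots,x_5$ in their cyclic order around $u$, so that $ux_ix_{i+1}$ is a face for $1\le i\le4$. Suppose that two non-consecutive neighbors $x,y$ are adjacent in $F$. If $xy\in E(F_0)$, then the triangle $uxy$ has neighbors of $u$ on both sides, contrary to (P1). Otherwise $xy$ is a chord of $D$ drawn outside $\Delta$, contrary to (P2). So $u$ is a fan vertex of $F$, and this list is a rim.

Every drawing of $K_4$ has a triangle that encloses the fourth vertex. By (P1), $U$ therefore contains two non-adjacent vertices $u,v$. For any two of their common neighbors $x,y$, the cycle $(u,x,v,y)$ encloses no vertex. As $uv\notin E(F)$, no edge at $u$ enters its interior, so $x$ and $y$ are consecutive in the rim of $u$. No three vertices of a rim are pairwise consecutive. Hence $u,v$ form $(C_{II})$.
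\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:nomce}]
Let $G$ be a connected planar graph with at least two vertices and without $(C_I)$. We find $F$ and $C$ as in Claim~\ref{cl:fans}.

If all vertices of $G$, except possibly one vertex $z$, have degree at least $5$, form $F$ by adding to $G$ a $4$-cycle $C$ through $z$ and three new vertices.

Otherwise, let $u,v$ have degree at most $4$. They form a separated pair, with common neighbors $a,w$. Let $K$ be the component of $G-\{a,w\}$ that contains $u$. It also contains the third neighbor of $u$. Suppose that a vertex $u'\ne u$ of $K$ has degree at most $4$. Then $u',v$ is a separated pair, and its two common neighbors can only be $a$ and $w$. So $a,w$ are common neighbors of $u,u'$ that do not separate them, and $u,u'$ form $(C_I)$, a contradiction. We may therefore take $F=G[V(K)\cup\{a,v,w\}]$ and $C=(u,a,v,w)$.

In both cases, each vertex of $V(F)\setminus V(C)$ has the same neighbors in $F$ as in $G$, with the same edges among them. So the pair given by Claim~\ref{cl:fans} forms $(C_{II})$ in $G$.
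\end{proof}

\begin{thebibliography}{99}

\bibitem{Lovasz}
L.~Lov\'asz, On covering of graphs, in \emph{Theory of Graphs (Proc. Colloq., Tihany, 1966)}, Academic Press, 1968, 231--236.

\bibitem{Pyber}
L.~Pyber, Covering the edges of a connected graph by paths, \emph{J. Combin. Theory Ser. B} 66 (1996), 152--159.

\bibitem{BP}
M.~Bonamy and T.~J. Perrett, Gallai's path decomposition conjecture for graphs of small maximum degree, \emph{Discrete Math.} 342 (2019), 1293--1299.

\bibitem{BSCL}
F.~Botler, M.~Sambinelli, R.~S. Coelho and O.~Lee, Gallai's path decomposition conjecture for graphs with treewidth at most 3, \emph{J. Graph Theory} 93 (2020), 328--349. See also arXiv:1706.04334, Lemma~2.3.

\bibitem{BJS}
F.~Botler, A.~Jim\'enez and M.~Sambinelli, Gallai's path decomposition conjecture for triangle-free planar graphs, \emph{Discrete Math.} 342 (2019), 1403--1414.

\bibitem{BBB}
A.~Blanch\'e, M.~Bonamy and N.~Bonichon, Gallai's path decomposition in planar graphs, arXiv:2110.08870, 2021.

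\bibitem{Yu}
X.~Yu, Subdivisions in planar graphs, \emph{J. Combin. Theory Ser. B} 72 (1998), 10--52.

\bibitem{ZLH}
J.~Zhang, Q.~Liu and Y.~Hong, Gallai's path decomposition conjecture for $K_5$-minor-free graphs, arXiv:2611.21673, 2026.

\bibitem{Posa}
L.~P\'osa, Hamiltonian circuits in random graphs, \emph{Discrete Math.} 14 (1976), 359--364.

\bibitem{Lebesgue}
H.~Lebesgue, Quelques cons\'equences simples de la formule d'Euler, \emph{J. Math. Pures Appl.} 19 (1940), 27--43.

\end{thebibliography}

\end{document}
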